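# Derivations of free Lie algebras and an asymptotic form of Morita's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the abelianization of the Lie algebra of positive degree derivations of a free Lie algebra of fixed rank $n$, as the degree $k$ tends to infinity. For every $n\geq 3$, the commutators have asymptotic density one, over the integers and over any field. In characteristic zero, their codimension is $O(n^k k^{-n^2/750})$. This establishes an asymptotic form of a conjecture of Morita. The exact form of the conjecture is not settled here.

## 1. Introduction

Let $L=\bigoplus_{k\geq1}L_k$ be the free Lie algebra on a free module $V$ with basis $x_1,\dots,x_n$. Its derivations of positive degree form the graded Lie algebra
$$
\mathfrak g=\bigoplus_{k\geq 1}\mathfrak g_k,\qquad \mathfrak g_k=\operatorname{Hom}(V,L_{k+1}).
$$
This algebra receives the Johnson homomorphisms of the automorphism group of a free group ([And65], [Kun26]). It also governs the automorphism groups of free nilpotent groups. By Witt's formula, $\mathfrak g_k$ has rank asymptotic to $n^{k+2}/k$.

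Morita's trace maps $\mathfrak g_k\to S^kV$ vanish on commutators. He conjectured that, rationally, these maps and the degree one part account for the whole abelianization $H_1(\mathfrak g)=\mathfrak g/[\mathfrak g,\mathfrak g]$ (see [Mor06], [MSS13]). In degree $k$, this was proved by Kassabov for $n\geq k(k-1)$ [Kas03], and by Morita, Sakasai and Suzuki for $n\geq k+2$ [MSS13]. Dotsenko has since described the stable homology of such Lie algebras in all homological degrees [Dot25].

These results require the rank to grow with the degree. The direct proofs write a derivation as a commutator by using a variable that does not occur in it. When $n$ is fixed and $k$ is large, almost every monomial contains every variable many times, so no such variable exists. Generation in fixed rank is the question relevant to approximation by tame automorphisms [SU25].

We study this regime. Let the ground ring be $\mathbb Z$ or a field, and let $h_k$ be the minimal number of generators of the degree $k$ part of $H_1(\mathfrak g)$. All asymptotic statements are for fixed $n\geq 2$ and $k\to\infty$.

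**Theorem 1.** *Over $\mathbb Z$ and over any field,*
$$
h_k=O\!\left(n^k\,\frac{(\log k)^{2n-2}}{k^{\,n-1}}\right).
$$
*In particular, $h_k/\operatorname{rank}\mathfrak g_k\to 0$ for every $n\geq 3$.*

The second result improves the exponent from linear to quadratic in the rank.

**Theorem 2.** *Over a field of characteristic zero,*
$$
h_k=O\big(n^k\,k^{-n^2/750}\big).
$$

Since Theorem 1 holds integrally, it has a consequence for groups. Let $G_{n,c}$ be the free nilpotent group of rank $n$ and class $c$. Let $\mathrm{IA}(G_{n,c})$ be the group of automorphisms acting trivially on its abelianization.

**Corollary 3.** *Fix $n\geq3$. The group $\mathrm{IA}(G_{n,c})$ is generated by $O(n^c(\log c)^{2n-2}/c^{\,n-1})$ elements. The ratio of its minimal number of generators to its Hirsch length tends to zero as $c\to\infty$.*

The proofs start by marking one leaf of a Lie monomial, which turns it into an associative word. We then show that, modulo commutators, suitable subwords can be moved next to the marked leaf. A long word almost always contains such a subword somewhere, while few words end in one.

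**Remark 4.** Morita's conjecture predicts $h_k=\binom{n+k-1}{k}$ over $\mathbb Q$ for $k\geq2$. Our bounds are still exponential in $k$ and fall short of this. They show that the dimension it predicts for $[\mathfrak g,\mathfrak g]_k$ is asymptotically correct, with a power saving in the error.

### 1.1. Structure of the paper

Section 2 fixes notation. Section 3 introduces derivations with a marked leaf and proves the lemma on moving subwords. Sections 4 and 5 prove Theorems 1 and 2. Section 6 treats free nilpotent groups and tangential derivations.

## 2. Preliminaries

### 2.1. Notations and conventions

We regard $L$ as a Lie subalgebra of the tensor algebra $T=\bigoplus_{k\geq 0}T_k$ on $V$. Derivations and endomorphisms of $L$ are extended to $T$. The adjoint action extends to an algebra morphism $\operatorname{ad}:T\to\operatorname{End}(L)$.

For a finitely generated module $E$, we write $\mu(E)$ for its minimal number of generators. If $E'\to E\to E''\to0$ is exact, then $\mu(E)\leq\mu(E')+\mu(E'')$. Logarithms without a subscript are natural, and implied constants may depend on $n$.

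For $Y\subset\{x_1,\dots,x_n\}$, let $Y^s$ be the set of words of length $s$ in the letters of $Y$. For $a\in L$, the *partial conjugation* $C^Y_a\in\mathfrak g$ is defined by
$$
C_a^Y(x_i)=\begin{cases}[x_i,a]&\text{if }x_i\in Y,\\ 0&\text{otherwise.}\end{cases}
$$
It satisfies $C^Y_a(w)=wa-aw$ for all $w\in Y^s$.

### 2.2. Lyndon words

Order the letters by $x_1<\dots<x_n$ and words lexicographically, a proper prefix being smaller than the word. A nonempty word is *Lyndon* if it is smaller than each of its nonempty proper suffixes.

We use the following standard fact ([Reu93], Theorem 5.1). For each Lyndon word $u$ there is an element $P_u\in L$ of the form
$$
P_u=u+(\text{a linear combination of larger words of the same length}).\tag{1}
$$

## 3. Derivations with a marked leaf

**Definition 5.** Let $\mathfrak p\subset\mathfrak g$ be a graded Lie subalgebra. A *$(\mathfrak p,T)$-module* is a graded $\mathfrak p$-module $M$ which is also a free graded right $T$-module on finitely many generators of degree one, such that
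$$
D(\xi t)=(D\xi)t+\xi\,D(t)\qquad(D\in\mathfrak p,\ \xi\in M,\ t\in T).\tag{2}
$$

### 3.1. An auxiliary module

As in Fox calculus, consider linear maps $\xi:L\to T$ satisfying
$$
\xi([u,v])=u\,\xi(v)-v\,\xi(u).\tag{3}
$$
They correspond to Lie algebra sections of $T\rtimes L\to L$, where $T$ is abelian and $L$ acts by left multiplication. Hence the values $\xi(x_i)$ can be prescribed freely, and they determine $\xi$.

Let $\mathcal M_k\cong\operatorname{Hom}(V,T_k)$ consist of those $\xi$ with $\xi(V)\subset T_k$, and put $\mathcal M=\bigoplus_{k\geq1}\mathcal M_k$. Define
$$
(\xi t)(u)=\xi(u)\,t,\qquad (D\xi)(u)=D(\xi(u))-\xi(Du).
$$
By the Leibniz rule, these operations preserve (3) and satisfy (2). Since $\mathcal M=\mathcal M_1\otimes T$, we obtain a $(\mathfrak g,T)$-module with $n^2$ generators.

For $1\leq q\leq n$, set
$$
\mathfrak p_q=\{D\in\mathfrak g\mid Dx_1=\dots=Dx_q=0\}.
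$$

**Lemma 6.** *We have $h_k\leq \mu\big((\mathcal M/\mathfrak p_1\mathcal M)_k\big)+n(n-1)^{k+1}$.*

*Proof.* For $\xi\in\mathcal M_k$, define $\pi(\xi)(u)=\operatorname{ad}(\xi(u))(x_1)$. By (3), this is a derivation of $L$ of degree $k$.

If $Dx_1=0$, then $D(\operatorname{ad}(t)(x_1))=\operatorname{ad}(Dt)(x_1)$ for all $t\in T$. It follows that $\pi(D\xi)=[D,\pi(\xi)]$. Thus $\pi$ induces a map
$$
\mathcal M/\mathfrak p_1\mathcal M\longrightarrow H_1(\mathfrak g).
$$

The submodule $\operatorname{ad}(T)(x_1)$ is the Lie ideal generated by $x_1$. The quotient of $L$ by this ideal is free on $x_2,\dots,x_n$, and its degree $k+1$ part has rank at most $(n-1)^{k+1}$. Hence $\mathfrak g_k/\pi(\mathcal M_k)$ is generated by at most $n(n-1)^{k+1}$ elements. ∎

### 3.2. Moving subwords to the end

The next lemma is used in the proofs of both theorems.

**Lemma 7.** *Let $M$ be a $(\mathfrak p,T)$-module and let $s\geq 1$. Suppose that $C^Y_a\in\mathfrak p$ for all $a\in L$. Then there is a graded two-sided ideal $I\subset T$, stable under $\mathfrak p$ and containing $Y^s$, such that*
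$$
MI\subset \mathfrak pM+MY^s.
$$

*Proof.* Put $N=\mathfrak pM+MY^s$ and
$$
J=\{t\in T\mid Mt\subset N\}.
$$
This is a graded left ideal containing $Y^s$. It is stable under $\mathfrak p$, because $\xi\,D(t)=D(\xi t)-(D\xi)t$.

Let $U_j\subset T$ be the span of the products of at most $j$ elements of $L$. These submodules are stable under $\mathfrak g$ and exhaust $T$. We show by induction on $j$ that $wU_j\subset J$ for all $w\in Y^s$.

The case $j=0$ is clear. For $t\in U_j$ and $a\in L$, we have
$$
w\,a\,t=C_a^Y(wt)+a\,wt-w\,C_a^Y(t).
$$
The first term on the right lies in $J$ because $J$ is stable under $\mathfrak p$. The second does because $J$ is a left ideal. The third does by the induction hypothesis, since $C^Y_a(t)\in U_j$. This completes the induction.

Now set $I=\{t\in T\mid tT\subset J\}$. It is a graded two-sided ideal with $Y^s\subset I\subset J$. It is stable under $\mathfrak p$, since $D(t)t'=D(tt')-tD(t')$. ∎

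## 4. Proof of Theorem 1

We apply Lemma 7 to one letter at a time. Let $b_s(\ell)$ be the number of words of length $\ell$ in which a given letter never occurs $s$ times in a row. Looking only at $\lfloor \ell/s\rfloor$ disjoint blocks of length $s$ gives
$$
b_s(\ell)\leq n^\ell(1-n^{-s})^{\lfloor \ell/s\rfloor}\leq n^\ell\exp\big(-n^{-s}\lfloor \ell/s\rfloor\big).\tag{4}
$$

**Proposition 8.** *Let $\mathfrak a\subset\mathfrak g$ be a graded Lie subalgebra containing all partial conjugations, and let $M$ be an $(\mathfrak a,T)$-module. Then*
$$
\mu\big((M/(\mathfrak a\cap\mathfrak p_1)M)_k\big)=O\!\left(n^k\,\frac{(\log k)^{2n-2}}{k^{\,n-1}}\right).
$$

*Proof.* Let $r$ be the rank of $M$ over $T$, and put $Q^q=M/(\mathfrak a\cap\mathfrak p_q)M$. Note that $Q^n=M$.

Fix $1\leq q<n$ and $1\leq s<k$, and let $y=x_{q+1}$. For $D\in\mathfrak a\cap\mathfrak p_{q+1}$ we have $D(\xi y^s)=(D\xi)y^s$. Right multiplication by $y^s$ therefore induces a map
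$$
Q^{q+1}_{k-s}\longrightarrow Q^q_k.
$$
Apply Lemma 7 with $\mathfrak p=\mathfrak a\cap\mathfrak p_q$ and $Y=\{y\}$. It shows that the cokernel of this map is a quotient of $M_1\otimes(T/Ty^sT)_{k-1}$. Hence
$$
\mu(Q^q_k)\leq\mu(Q^{q+1}_{k-s})+r\,b_s(k-1).
$$
For $k>(n-1)s$, iterating gives
$$
\mu(Q^1_k)\leq r\,n^{k-1-(n-1)s}+r\sum_{j=0}^{n-2}b_s(k-1-js).\tag{5}
$$

For large $k$, choose $s$ such that
$$
\frac{5n(\log k)^2}{k}\leq n^{-s}<\frac{5n^2(\log k)^2}{k}.
$$
The first term of (5) then has the required order. Moreover $s\leq 2\log k$, so each length $\ell=k-1-js$ in the sum satisfies $\lfloor \ell/s\rfloor\geq k/(5\log k)$ for large $k$. By (4), each $b_s(\ell)$ is at most $n^kk^{-n}$. ∎

*Proof of Theorem 1.* Apply Proposition 8 with $\mathfrak a=\mathfrak g$ and $M=\mathcal M$, and use Lemma 6. Dividing by $\operatorname{rank}\mathfrak g_k\sim n^{k+2}/k$ gives $O((\log k)^{2n-2}/k^{n-2})$, which tends to zero for $n\geq3$. ∎

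## 5. Proof of Theorem 2

In this section the ground ring is a field of characteristic zero. For $n\leq7$, Theorem 2 follows from Theorem 1, so assume $n\geq8$.

Put $m=\lfloor n/2\rfloor$ and choose a set $Y\subset\{x_2,\dots,x_n\}$ of $m$ letters. Let $I_s$ be the ideal given by Lemma 7 for $Y$, $\mathfrak p=\mathfrak p_1$ and $M=\mathcal M$. Since $\mathcal M$ is free over $T$, for $k>s$ we have
$$
\dim(\mathcal M/\mathfrak p_1\mathcal M)_k\leq n^2\Big(n^{k-1-s}m^s+\dim (T/I_s)_{k-1}\Big).\tag{6}
$$
We show that the last term is negligible even when $s$ is of order $n^2\log k$. This uses the stability of $I_s$ under all of $\mathfrak p_1$.

### 5.1. Sortable words

The argument of this subsection adapts the leading word method of Shirshov and Latyshev from the theory of polynomial identities (see [GZ05]).

**Lemma 9.** *Let $\varphi$ be an endomorphism of $L$ with $\varphi(y)\in y+[L,L]$ for $y\in Y$, fixing all other letters. Then $\varphi(I_s)\subset I_s$.*

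*Proof.* On the degree completion of $L$, the map $\varphi$ is a prounipotent automorphism fixing $x_1$. Its logarithm is a derivation whose homogeneous components lie in $\mathfrak p_1$. Hence $\varphi(I_s)\subset I_s+T_{>d}$ for every $d$. Since $I_s$ is graded, the claim follows. ∎

**Definition 10.** A word is *$s$-sortable* if it is a concatenation $u_1\cdots u_s$ such that

1. each $u_i$ is a Lyndon word of length at least two;
2. for $i\neq j$, the word $u_i$ is not a prefix of $u_j$;
3. there is a colouring $c:\{1,\dots,s\}\to Y$ with $u_i<u_j$ whenever $i<j$ and $c(i)=c(j)$.

A *factor* of a word is a block of consecutive letters.

**Lemma 11.** *The quotient $T/I_s$ is spanned by the words having no $s$-sortable factor.*

*Proof.* Let $u_1\cdots u_s$ be $s$-sortable with colouring $c$. For scalars $z_1,\dots,z_s$, substitute
$$
y\longmapsto y+\sum_{c(i)=y}z_iP_{u_i}\qquad(y\in Y)
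$$
into the word $c(1)\cdots c(s)\in Y^s$. By Lemma 9, the result lies in $I_s$. Since the field is infinite, so does the coefficient of $z_1\cdots z_s$, namely
$$
\sum_{\sigma\in S_s,\ c\circ\sigma=c}P_{u_{\sigma(1)}}\cdots P_{u_{\sigma(s)}}.\tag{7}
$$

By (1), the smallest word in the summand indexed by $\sigma$ is $u_{\sigma(1)}\cdots u_{\sigma(s)}$. Suppose $\sigma\neq\mathrm{id}$, and let $i$ be the first index moved by $\sigma$. Then $\sigma(i)>i$, and the two indices have the same colour. By conditions 2 and 3, the words $u_{\sigma(i)}$ and $u_i$ differ at some letter, and $u_{\sigma(i)}$ is larger at the first such letter.

Thus $u_1\cdots u_s$ is the smallest word in (7), and it has coefficient one. Any word containing it as a factor is therefore congruent modulo $I_s$ to a combination of larger words of the same length. Repeating this replacement terminates. ∎

### 5.2. Sortable factors of a random word

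Put $\nu=m^2/8$.

**Proposition 12.** *Let $w$ be a sufficiently large integer and let $s=\lfloor(\nu/5)\log w\rfloor$. A uniformly random word of length $2w$ has an $s$-sortable factor with probability at least $1/w$.*

We will cut the word at positions where it is lexicographically small. Identify the letters with the digits $0,\dots,n-1$, preserving their order, and write the random word as $a_0a_1\cdots a_{2w-1}$. Set
$$
\lambda=\lceil3\log_n w\rceil,\qquad \rho=\lfloor\log_n(w^{2/3}/\nu)\rfloor.
$$
For $1\leq p\leq w$, the *key* of $p$ is the number
$$
\kappa_p=\sum_{j=0}^{\lambda-1}a_{p+j}\,n^{-j-1}.
$$
Let $P$ be the set of integers $p$ with $1\leq p\leq w-w^{2/3}$, and put $\theta_p=\nu/(w-p)$ for $p\in P$.

Call $p\in P$ a *candidate* if $a_{p-1}\neq0$ and $\kappa_p<\theta_p$. Since $\theta_p\leq n^{-\rho}$, a block of $\rho$ zeros starts at each candidate.

The *height* of a candidate $p$ is the greatest length of a sequence of candidates $p=p_1<p_2<\cdots$ with strictly decreasing keys. A candidate is *good* if its height is at most $m$.

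Finally, let $A$ be the event that at least one of the following occurs:

- two of the keys $\kappa_1,\dots,\kappa_w$ coincide;
- there are $1\leq q<q'\leq w$ with $q'-q\leq\lambda$ and $a_{q'-1}\neq0$, such that blocks of $\rho$ zeros start at both $q$ and $q'$.

Outside $A$, distinct candidates are at distance greater than $\lambda$.

**Lemma 13.** *If $A$ does not occur and there are at least $s+1$ good candidates, then the word has an $s$-sortable factor.*

*Proof.* Let $p_1<\dots<p_{s+1}$ be the first $s+1$ good candidates, and put $u_i=a_{p_i}\cdots a_{p_{i+1}-1}$.

These words have length greater than $\lambda$ and distinct keys. So none is a prefix of another, and they are ordered as their keys are. Colour $i$ by the height of $p_i$. This uses at most $m$ colours. If $i<j$ and $\kappa_{p_i}>\kappa_{p_j}$, then $p_i$ has greater height than $p_j$. Conditions 2 and 3 of Definition 10 follow.

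It remains to show that $u_i$ is Lyndon. Let $p=p_i<q<p'=p_{i+1}$. We first claim that $\kappa_q>\kappa_p$.

Otherwise $\kappa_q<\kappa_p$, and so $a_q=0$. Let $q_0$ be the start of the maximal block of zeros containing $q$. Then $q_0\geq p$, since $a_{p-1}\neq 0$. Also $\kappa_{q_0}\leq\kappa_q<\kappa_p$, so $q_0>p$. As $\kappa_{q_0}<\theta_p\leq\theta_{q_0}$, the position $q_0$ is a candidate. Its height is smaller than that of $p$, so it is good. This contradicts $p<q_0<p'$ and proves the claim.

Consider the suffix $v=a_q\cdots a_{p'-1}$ of $u_i$. By the claim, either $v>u_i$, or $v$ is a prefix of $u_i$ of length less than $\lambda$. In the second case, $v$ begins with $\rho$ zeros, because $u_i$ does and the last letter of $v$ is nonzero. The pair $(q,p')$ then shows that $A$ occurs. Hence $v>u_i$, and $u_i$ is Lyndon. ∎

*Proof of Proposition 12.* All estimates are for $w\to\infty$.

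Two given keys coincide with probability $n^{-\lambda}$, even when their blocks overlap. The two blocks of zeros in the definition of $A$ are disjoint. Therefore
$$
\mathbb P(A)\leq w^2n^{-\lambda}+w\lambda n^{-2\rho}=O(w^{-1/3}\log w).
$$

Since $n^{-\lambda}\leq w^{-3}$ and $\theta_p\geq\nu/w$, we have $\mathbb P(\kappa_p<\theta_p)=(1+o(1))\theta_p$ uniformly in $p\in P$. Put
$$
\Theta=\sum_{p\in P}\theta_p=\frac{\nu}{3}\log w+O(1).
$$
The number $Z$ of candidates satisfies
$$
\mathbb E Z=(1-1/n+o(1))\,\Theta.
$$
The events that $p$ and $q$ are candidates are independent when $|p-q|>\lambda$. Hence
$$
\mathbb EZ^2\leq(\mathbb EZ)^2+(2\lambda+1)\mathbb EZ=O((\log w)^2).
$$
The Cauchy–Schwarz inequality now gives $\mathbb E(Z\mathbf 1_A)=o(1)$.

To bound the number of candidates which are not good, we use the usual first moment estimate for monotone subsequences [Ham72]. Let $B$ count the sequences $p_0<\dots<p_m$ in $P$ with consecutive distances greater than $\lambda$ and
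$$
\theta_{p_0}>\kappa_{p_0}>\dots>\kappa_{p_m}.
$$
The keys in such a sequence are independent and identically distributed. Therefore
$$
\mathbb EB\leq(1+o(1))\sum_{p\in P}\frac{(w-p)^m}{m!}\,\frac{\theta_p^{m+1}}{(m+1)!}
=(1+o(1))\frac{\nu^m}{m!\,(m+1)!}\,\Theta.
$$
From $m!\geq(m/e)^m$ and $e^2<8$ we get $\nu^m\leq(m!)^2$. Thus $\mathbb EB\leq(1+o(1))\Theta/(m+1)$.

Let $X$ be the number of good candidates if $A$ does not occur, and let $X=0$ otherwise. Then $X\geq Z-Z\mathbf 1_A-B$. Since $n\geq8$ and $m\geq4$, we have $1-1/n-1/(m+1)>2/3$. For large $w$, it follows that
$$
\mathbb EX\geq\frac{2\nu}{9}\log w.
$$
On the other hand $X\leq w$, so $\mathbb EX\leq s+w\,\mathbb P(X\geq s+1)$. We conclude that
$$
\mathbb P(X\geq s+1)\geq\Big(\frac29-\frac15\Big)\frac{\nu\log w}{w}\geq\frac1w
$$
for large $w$. Lemma 13 completes the proof. ∎

### 5.3. The dimension estimate

*Proof of Theorem 2.* Take $w=\lfloor k^{2/5}\rfloor$ and $s=\lfloor(\nu/5)\log w\rfloor$. A word of length $k-1$ contains $\lfloor(k-1)/(2w)\rfloor$ disjoint blocks of length $2w$. Lemma 11 and Proposition 12 give, for large $k$,
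$$
\dim(T/I_s)_{k-1}\leq n^{k-1}(1-1/w)^{\lfloor(k-1)/(2w)\rfloor}\leq n^{k-1}\exp(-k^{1/5}/3).
$$
For the other term of (6), we have
$$
(m/n)^s\leq2^{-s}=O\big(k^{-(m^2\log2)/100}\big).
$$
Since $m\geq4n/9$ for $n\geq8$, the exponent satisfies $(m^2\log2)/100>n^2/750$. The theorem now follows from (6) and Lemma 6. ∎

## 6. Corollaries

### 6.1. Automorphisms of free nilpotent groups

Generating sets for $\operatorname{Aut}(G_{n,c})$ were found by Andreadakis [And84] and by Bryant and Gupta [BG89] when the rank is large compared with the class. Corollary 3 concerns the opposite range.

*Proof of Corollary 3.* Work over $\mathbb Z$. Write $G=G_{n,c}$, and let $\gamma_kG$ be its lower central series. Let $\mathcal A_k$ be the kernel of $\operatorname{Aut}(G)\to\operatorname{Aut}(G/\gamma_{k+1}G)$. Thus $\mathcal A_1=\mathrm{IA}(G)$ and $\mathcal A_c=1$.

For $1\leq k<c$, the Johnson homomorphism embeds $\mathcal A_k/\mathcal A_{k+1}$ in $\mathfrak g_k$, and it takes group commutators to Lie brackets ([And65], [Kun26]). These embeddings are surjective. Indeed, the images of the generators of $G$ can be prescribed freely, and an endomorphism of $G$ inducing the identity on the abelianization is an automorphism.

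For each $k<c$, lift $h_k$ generators of $H_1(\mathfrak g)_k$ to $\mathcal A_k$. Their classes generate the Lie ring $\mathfrak g/\mathfrak g_{\geq c}$. Since the filtration is finite, the lifts generate $\mathcal A_1$. Summing the bound of Theorem 1 over $k<c$ gives the first assertion.

The Hirsch length of $\mathcal A_1$ is at least $\operatorname{rank}\mathfrak g_{c-1}\sim n^{c+1}/c$, which gives the second. ∎

### 6.2. Tangential derivations

Let $\mathfrak{tder}\subset\mathfrak g$ be the Lie algebra of derivations with $Dx_i\in[x_i,L]$ for all $i$. Such derivations underlie the approach of Alekseev and Torossian to the Kashiwara–Vergne problem [AT12]. The degree $k$ part has rank asymptotic to $n^{k+1}/k$.

**Corollary 14.** *The bound of Theorem 1 also holds for $H_1(\mathfrak{tder})$. In particular, for $n\geq3$ the commutators have asymptotic density one in $\mathfrak{tder}$.*

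*Proof.* Let $M\subset\mathcal M$ consist of those $\xi$ with $\xi(x_i)\in x_iT$ for all $i$. It is free over $T$ on $n$ generators of degree one. If $\xi(x_i)=x_it_i$ and $Dx_i=[x_i,a_i]$, then
$$
(D\xi)(x_i)=x_i\big(a_it_i+Dt_i-\xi(a_i)\big).
$$
Hence $M$ is a $(\mathfrak{tder},T)$-module.

The map $\pi$ from the proof of Lemma 6 sends $M_k$ onto the derivations $x_i\mapsto[x_i,v_i]$ with $v_i\in L_k$ in the ideal generated by $x_1$. Its cokernel in $\mathfrak{tder}_k$ is thus generated by at most $n(n-1)^k$ elements. As before, $\pi$ sends $(\mathfrak{tder}\cap\mathfrak p_1)M$ into $[\mathfrak{tder},\mathfrak{tder}]$. Since partial conjugations are tangential, Proposition 8 applies. ∎

### 6.3. Outlook

Our arguments use only the compatibility (2) and the freeness of $\mathcal M$ over $T$. Reaching the polynomial growth predicted by Morita will presumably require more specific information about this module.

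The corresponding question for derivations with vanishing trace in cyclic words is also left open. In the stable range these derivations form the Johnson image of the automorphism group of the free group (see [Kun26]). The partial conjugations in Lemma 7 do not have vanishing trace in general, so our proof does not apply to them.
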